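\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\length{\operatorname{length}}
\newcommand\re{\operatorname{Re}}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Prescribing the complete leaves of a holomorphic foliation}
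\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of $\C^q$ is the set of values with incomplete fibre of some holomorphic submersion $\B_n\to\C^q$ $(1\le q<n)$ if and only if it is an $F_\sigma$ set. The submersion can be chosen with all fibres nonempty and connected. The same holds on every connected Stein manifold that admits a holomorphic submersion to $\C^q$, for any incomplete Riemannian metric. We also show that no nonempty regular level set of a bounded holomorphic function on $\B_n$ is complete, which answers a question of Alarc\'on.
\end{abstract}

\keywords{Complete complex submanifold, holomorphic foliation, holomorphic submersion, Stein manifold, Yang problem}
\subjclass[2020]{32H02, 32E30, 53C12}
\maketitle

\section*{Introduction}

Yang \cite{Yang} asked whether a bounded complex submanifold of $\C^n$ can be complete. Globevnik found holomorphic functions with only complete level sets on the unit ball $\B_n\subset\C^n$, $n\ge2$ \cite{Gl1}, and then on every pseudoconvex domain \cite{Gl2}. Holomorphic submersions with only complete fibres were constructed on the ball by Alarc\'on \cite{A1}, and on Riemannian Stein manifolds by Alarc\'on and Forstneri\v c \cite{AF2}. See \cite{A3} for a survey.

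Complete and incomplete fibres can be mixed. Given disjoint countable sets $A,C\subset\C^q$, Alarc\'on \cite[Theorem 1.1]{A2} obtained a surjective holomorphic submersion $\B_n\to\C^q$ whose fibres are complete over $C$ and have no complete component over $A$. The other fibres are not controlled. He controlled all fibres for certain countable sets $A$ whose limit points form a discrete set \cite[Theorem 1.3]{A2}. To our knowledge these are the strongest results on prescribing incomplete fibres.

Here we determine exactly what can be prescribed. Recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theoremA}\label{th:A}
Let $1\le q<n$. For every $F_\sigma$ set $A\subset\C^q$ there is a surjective holomorphic submersion $f\colon\B_n\to\C^q$ with connected fibres such that $f^{-1}(c)$ is incomplete if and only if $c\in A$. Conversely, for every holomorphic submersion $\B_n\to\C^q$ the values with incomplete fibre form an $F_\sigma$ set.
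\end{theoremA}

Thus the foliation defined by $f$ has leaf space $\C^q$, and its complete leaves form an arbitrary $G_\delta$ subset of that space. As we shall see, neither the ball nor the Euclidean metric plays any special role.

\section{Main results and outline of the paper}

A closed submanifold of a Riemannian manifold is \emph{complete} if every divergent path in it has infinite length. This includes the empty submanifold. Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$ be a connected Stein manifold of dimension $n$ with an incomplete Riemannian metric $\ggot$. Let $1\le q<n$, and assume that $X$ admits a holomorphic submersion to $\C^q$. For a set $A\subset\C^q$ the following are equivalent.
\begin{itemize}
\item[\rm (i)] $A$ is an $F_\sigma$ set.
\item[\rm (ii)] There is a holomorphic submersion $f\colon X\to\C^q$ such that $f^{-1}(c)$ is incomplete if and only if $c\in A$.
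\item[\rm (iii)] There is a submersion as in {\rm (ii)} all of whose fibres are nonempty and connected.
\end{itemize}
In this case, every holomorphic submersion $X\to\C^q$ can be approximated uniformly on compact sets by submersions as in {\rm (iii)}.
\end{theorem}

The assumption on $\ggot$ is needed, since every closed submanifold of a complete manifold is complete. A holomorphic submersion $X\to\C^q$ always exists if $q\le[(n+1)/2]$, by Forstneri\v c \cite[Theorem I]{F1}. The theorem applies for every $q<n$ to every pseudoconvex domain $X\subsetneq\C^n$ with the Euclidean metric, whether or not it is bounded or Runge. In particular, it contains Theorem \ref{th:A}.

An immediate consequence is the optimal form of \cite[Theorem 1.1]{A2}.

\begin{corollary}
Let $X$, $\ggot$, and $q$ be as in Theorem \ref{th:main}, and let $A,C\subset\C^q$. A surjective holomorphic submersion $X\to\C^q$ whose fibres are complete over $C$ and have no complete component over $A$ exists if and only if some $F_\sigma$ set contains $A$ and misses $C$.
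\end{corollary}

For instance, if $A$ is any countable set, then one may take $C=\C^q\setminus A$. The roles cannot be reversed: by Baire's theorem, if the values with complete fibre are dense, then they form a residual set. Here are some further examples.

\begin{corollary}
Let $X$, $\ggot$, and $q$ be as in Theorem \ref{th:main}. Each of the following properties is enjoyed by some nonsingular holomorphic foliation of $X$ with closed leaves of codimension $q$.
\begin{itemize}
\item[\rm (i)] Exactly one leaf is complete.
\item[\rm (ii)] There are only countably many incomplete leaves, and their union is dense.
\item[\rm (iii)] The union of the complete leaves is dense and has measure zero.
\end{itemize}
\end{corollary}

\begin{proof}
Take for $A$ the complement of a point, a countable dense set, and the complement of a dense $G_\delta$ set of measure zero, respectively.
\end{proof}

Our second result shows that, on the ball, such submersions must grow very fast unless $A$ has full measure.

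\begin{theorem}\label{th:growth}
Let $0<\alpha<1$ and $1\le q<n$, and give $\B_n$ the Euclidean metric.
\begin{itemize}
\item[\rm (i)] A nonempty connected closed complex submanifold $V\subset\B_n$ of positive dimension is incomplete if
\[
 \int_V\exp\big(-(1-|z|^2)^{-\alpha}\big)\,d\mathrm{vol}<\infty.
\]
\item[\rm (ii)] Let $f\colon\B_n\to\C^q$ be holomorphic with $\log^+|f(z)|=O((1-|z|)^{-\alpha})$. Then $f^{-1}(c)$ has no complete component for almost every $c\in\C^q$. If $q=1$, this holds for every regular value $c$.
\end{itemize}
\end{theorem}

In particular, no nonconstant bounded holomorphic function on $\B_n$ has all its level sets complete. This answers \cite[Problem 3]{A3} in the negative.

Theorem \ref{th:main} is proved in Section \ref{sec:main}, after preparations in Section \ref{sec:prelim}. As in \cite{A1,A2,AF2}, we combine labyrinths, which go back to \cite{Gl1}, with Forstneri\v c's approximation theorem for submersions \cite{F1}. In \cite{A2} a fibre is kept incomplete by interpolating it at all later steps of an induction, a device that handles countably many fibres. We do not fix any fibre. Instead, we write $A$ as the convergence set of a series $\sum_j\ell_j$ of nonnegative continuous functions. We then arrange that crossing the $j$-th shell of an exhaustion of $X$ inside $f^{-1}(c)$ requires length at least $\ell_j(c)$, and is possible with length about $2\ell_j(c)$. The fibres cross the shell through thin tubes, each of which carries a small ball of values. Fins attached to the tubes keep the other fibres from running alongside them. Tubes of the same kind make the fibres connected. The proof of Theorem \ref{th:growth}, in Section \ref{sec:growth}, is independent of the rest.

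\begin{remark}
Apart from connectedness, we do not control the topology of the leaves. Foliations of the ball by complete discs were obtained by another method in \cite{AF1}.
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}

In this section and the next, $X$, $\ggot$, $n$, and $q$ are as in Theorem \ref{th:main}, and $\Scal$ is the set of holomorphic submersions $X\to\C^q$. We write $\mathring K$ and $bK$ for the interior and the boundary of $K$. For compact $K$, the notation $K\Subset L$ means $K\subset\mathring L$, and $\widehat K$ is the $\Ocal(X)$-convex hull.

Paths are locally Lipschitz, and are defined on compact intervals unless they are called divergent. Lengths in $X$ refer to $\ggot$. An \emph{arc} is a smoothly embedded compact interval. Since $\dim_\R X\ge4$, finitely many paths with distinct endpoints can be perturbed to disjoint arcs with almost the same lengths. An \emph{$F$-path with value $c$} is a path on which the map $F$ is identically $c$.

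By the Arzel\`a--Ascoli theorem, a sequence of paths of length at most $R$ in a compact set subconverges, after reparametrization, to a path of length at most $R$. In the other direction we have the following stability property.

\begin{lemma}\label{lem:stable}
Let $H$ be a Riemannian manifold, and let smooth maps $F_\nu\colon H\to\C^q$ converge to a smooth submersion $F$ in $\mathcal C^1$ on compact sets. Let $\gamma$ be a possibly constant $F$-path with value $c$, and let $c_\nu\to c$. Then for large $\nu$ there are $F_\nu$-paths $\gamma_\nu$ with value $c_\nu$ such that $\gamma_\nu\to\gamma$ uniformly and $\length(\gamma_\nu)\to\length(\gamma)$. Their endpoints may be any points of $F_\nu^{-1}(c_\nu)$ that converge to those of $\gamma$.
\end{lemma}

\begin{proof}
Take a tubular neighborhood of a relatively compact open piece of $F^{-1}(c)$ containing $\gamma$. By the implicit function theorem, $F_\nu^{-1}(c_\nu)$ is there the graph of a section tending to $0$ in $\mathcal C^1$. Lift $\gamma$ to this graph and add short paths at the ends.
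\end{proof}

We use the following known results. Those on polynomial convexity are transferred to $X$ by a proper holomorphic embedding into some $\C^N$.

\begin{itemize}
\item[(T1)] (Forstneri\v c \cite[Theorem 2.5]{F1}.) Let $\psi$ be a holomorphic map to $\C^q$ near a compact $\Ocal(X)$-convex set $S$. Suppose that $d\psi$ agrees near $S$ with a $q$-tuple of continuous, pointwise independent $(1,0)$-forms on $X$. Then $\psi$ is a uniform limit on $S$ of maps in $\Scal$.

\item[(T2)] (Labyrinths \cite{Gl1,AGL}; see \cite[Lemma 2.1]{AF2}.) For every $R>0$ there is a compact set $L\subset2\B_N\setminus\overline\B_N$ such that $\overline\B_N\cup L$ is polynomially convex and every path in $\C^N\setminus L$ from $\overline\B_N$ to $\C^N\setminus2\B_N$ has Euclidean length greater than $R$.

\item[(T3)] (Stolzenberg \cite{Sto}.) A compact $\Ocal(X)$-convex set $S$ remains so after adding an arc $\Gamma$, provided that $\check H^1(S\cup\Gamma;\mathbb Z)\to\check H^1(S;\mathbb Z)$ is injective. This applies if $\Gamma$ meets $S$ in at most one of its endpoints and nowhere else. It also applies if $S$ is a disjoint union of two compact sets and $\Gamma$ meets $S$ only in its endpoints, one in each set.

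\item[(T4)] (Special cases of Kallin's lemma \cite[Theorem 1.6.19]{St}.) The union of two disjoint compact convex sets in $\C^N$ is polynomially convex. The union of two compact polynomially convex sets $S_1,S_2$ is polynomially convex if some polynomial $h$ has finitely many zeros in $S_1\cup S_2$ and satisfies $\re h\le0$ on $S_1$ and $h(S_2)\subset[0,\infty)$.

\item[(T5)] (Rossi's local maximum principle \cite[Theorem 2.1.8]{St}.) A compact set $Z\subset\widehat S$ lies in the hull of the union of $Z\cap S$ and the boundary of $Z$ relative to $\widehat S$.

\item[(T6)] (Mergelyan approximation \cite[Theorem 20]{FFW}, with the Oka--Weil theorem.) Let $L\subset S$ be compact $\Ocal(X)$-convex sets such that $\overline{S\setminus L}$ is a finite union of disjoint arcs. A smooth function near $S$ which is holomorphic near $L$ can be approximated by functions in $\Ocal(X)$, uniformly with first derivatives on $L$ and in $\mathcal C^1$ along the arcs. The same holds with $\C$ in place of $X$.
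\end{itemize}

We also need a standard fact.
\begin{itemize}
\item[(T7)] Let $O$ be an open neighborhood of a compact $\Ocal(X)$-convex set $S$. There is a proper holomorphic embedding $\Psi\colon X\to\C^N$ with $|\Psi|>2$ on $X\setminus O$ and with $\Psi$ and $d\Psi$ as small as desired on $S$.
\end{itemize}
To see this, scale down a proper embedding $\Psi_0$. Cover the compact set $\{|\Psi_0|\le2\}\setminus O$ by finitely many sets $\{|h|>1\}$ with $h\in\Ocal(X)$ and $\max_S|h|<1$, and append high powers of these functions to $\Psi_0$.

The next lemma is a variant of the inductive step in \cite[Section 2]{AF2}.

\begin{lemma}\label{lem:shield}
Let $f\in\Scal$ and $R>0$, and let $O$ be an open neighborhood of a compact $\Ocal(X)$-convex set $S$. Let $\psi$ be a holomorphic map to $\C^q$ near $S$ such that $(1-s)\,df+s\,d\psi$ has rank $q$ on $S$ for all $s\in[0,1]$. Then $\psi$ can be approximated, uniformly with first derivatives on $S$, by maps $g\in\Scal$ with the following property: every path of length at most $R$ which starts in $S$, and on which $|g|\le R$, stays in $O$.
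\end{lemma}

\begin{proof}
Shrink $O$ so that the assumptions on $\psi$ hold on $O$, and take $\Psi$ as in (T7) with $|\Psi|<1$ on $S$. Since $d\Psi$ is bounded on $\{|\Psi|\le2\}$, (T2) gives a compact set $L\subset\{1<|\Psi|<2\}$ such that $\{|\Psi|\le1\}\cup L$ is $\Ocal(X)$-convex and every path from $S$ to $X\setminus O$ of length at most $R$ meets $L$. Let $\chi\colon X\to[0,1]$ be continuous, equal to $1$ near $\{|\Psi|\le1\}$, and compactly supported in $O\setminus L$. Then $(1-\chi)\,df+\chi\,d\psi$ has rank $q$ on $X$. Apply (T1) to the map which equals $\psi$ near $\{|\Psi|\le1\}$ and $f+\xi$ near $L$, where the constant $\xi$ is so large that $|f+\xi|>R$ on $L$.
\end{proof}

\begin{definition}
A nonempty compact set $K\subset X$ is \emph{round} if $K=\{|\Phi|\le1\}$ for a proper holomorphic embedding $\Phi\colon X\to\C^N$ such that $1$ is a regular value of $|\Phi|$. A \emph{bridge} over $K$ is an arc which meets $K$ exactly in its two endpoints and is transverse to $bK$ there.
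\end{definition}

A round set $K$ is smoothly bounded and $\Ocal(X)$-convex. Moreover, $X\setminus K$ is connected. Indeed, it has no relatively compact component by the maximum principle, and a connected Stein manifold of dimension at least $2$ has only one end.

Results like the following are well known; compare \cite{LW}. We prove the version we need.

\begin{lemma}\label{lem:arcs}
Let $\Gamma_1,\dots,\Gamma_m$ be disjoint bridges over a round set $K$. One can make $K\cup\bigcup_i\Gamma_i$ into an $\Ocal(X)$-convex set by changing each $\Gamma_i$ in an arbitrarily small neighborhood of one interior point, with an arbitrarily small change of length.
\end{lemma}

\begin{proof}
Identify $X$ with $\Phi(X)\subset\C^N$. Take a tiny coordinate ball centered at a point $y_i\in\Gamma_i$ farthest from the origin. By the maximum principle and Sard's theorem, $|z|$ attains in this ball a regular value $\rho_i>|y_i|$. We may assume that $\rho_1<\dots<\rho_m$. Let $x_i$ be the first point of norm $\rho_i$ on a suitable radius of the ball. The function $h_i(z)=\langle z,x_i\rangle-\rho_i^2$ on $X$ is noncritical at $x_i$, and $\re h_i<0$ where $|z|<\rho_i$.

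Push a thin finger of $\Gamma_i$ along that radius and slightly past $x_i$. Using $h_i$ as one of $n\ge2$ local coordinates, we arrange that the new $\Gamma_i$ meets $\{\re h_i\ge0\}$ in a single subarc $J_i$, on which $h_i$ is real and vanishes only at the ends. We also keep $|z|<\rho_{i+1}$ on $\Gamma_i$ if $i<m$.

Suppose that $S=K\cup\Gamma_1\cup\dots\cup\Gamma_{i-1}$ is $\Ocal(X)$-convex. Then so are $S\cup\overline{\Gamma_i\setminus J_i}$ and $J_i$ by (T3), and so is their union by (T4) with $h=h_i$. The lemma follows by induction.
\end{proof}

The last lemma provides an exhaustion adapted to the metric.

\begin{lemma}\label{lem:ray}
Given a compact set $K_0\subset X$, there are round sets $K_1\Subset K_2\Subset\cdots$ exhausting $X$, with $K_0\Subset K_1$, and a smooth properly embedded ray $\sigma\colon[0,\infty)\to X$ of finite length which meets each $bK_j$, $j\ge1$, exactly once and transversally.
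\end{lemma}

\begin{proof}
Since $\ggot$ is incomplete, there is a smooth properly embedded ray $\sigma$ of finite length. Let $L$ be a compact set containing $\sigma(0)$. We shall find a round set $K\Supset L$ whose boundary is met once and transversally, after changing a compact part of $\sigma$ outside $L$ with an arbitrarily small increase of length. The lemma follows by repeating this step, with each $L$ containing the previous $K$ and with summable increases of length.

Take a round set $L'\Supset L$ with boundary transverse to $\sigma$. The part of $\sigma$ outside $\mathring L'$ consists of finitely many bridges and a tail $\sigma([t_0,\infty))$. By Lemma \ref{lem:arcs} we may assume that $S=L'\cup\sigma([0,t_0])$ is $\Ocal(X)$-convex. By (T3), so is $S'=S\cup\sigma([t_0,t_0+1])$.

Let $\chi\colon[t_0,t_0+1]\to[0,3]$ be smooth, with $\chi=0$ near $t_0$, $\chi(t_0+1)=3$, and $\chi'>0$ where $\chi>0$. By (T6) there is $u\in\Ocal(X)$ which is small on $S$ and such that $u\circ\sigma$ is $\mathcal C^1$-close to $\chi$ on $[t_0,t_0+1]$. Apply (T7) to $S'$ and
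\[
 O=X\setminus\{\sigma(t): t\ge t_0+1,\ |u(\sigma(t))|\le2\},
\]
and put $\Phi=(u,\Psi)$. Then $|\Phi|<1/2$ on $S$, and $|\Phi\circ\sigma|$ takes every value near $1$ exactly once, with positive derivative. Take $K=\{|\Phi|\le\rho\}$ for a regular value $\rho$ near $1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Fix $f_0\in\Scal$, a compact set $K_0\subset X$, and a number $\vartheta_0>0$. Let $K_j$ and $\sigma$ be given by Lemma \ref{lem:ray}.

Clearly (iii) implies (ii). Assume (ii). For $j>k$, let $A_{k,j}$ be the set of values of the $f$-paths of length at most $k$ from $K_k$ to $bK_j$. Such a path may be stopped when it first meets $bK_j$, so $A_{k,j}$ is closed by the Arzel\`a--Ascoli theorem. If $f^{-1}(c)$ contains a divergent path of finite length, then $c\in\bigcap_{j>k}A_{k,j}$ for large $k$. If $f^{-1}(c)$ is complete, then by the Hopf--Rinow theorem the paths in it of length at most $k$ starting in $K_k$ stay in a compact set, and so $c\notin\bigcap_{j>k}A_{k,j}$. Hence $A=\bigcup_k\bigcap_{j>k}A_{k,j}$, which gives (i).

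From now on assume (i). We shall find $f$ as in (iii) with $|f-f_0|\le\vartheta_0$ on $K_0$. Write $A$ as an increasing union of closed sets $A_k$. The sum of the characteristic functions of the open sets $\C^q\setminus A_k$ is finite exactly on $A$. Expanding each of them in a partition of unity and relabelling, we get compactly supported continuous functions $\ell_j\colon\C^q\to[0,\infty)$, $j\ge1$, with
\begin{equation}\label{eq:series}
 A=\Big\{c\in\C^q:\sum_j\ell_j(c)<\infty\Big\}.
\end{equation}

Put $\epsilon_j=2^{-j}$. Recall that $X\setminus K_j$ is connected and $bK_j$ has finitely many components. After passing to a subsequence of the $K_j$, we may thus assume that the part of $\sigma$ outside $K_j$ has length less than $\epsilon_j/3$, and that there are compact sets $K_j'$ with $K_j\Subset K_j'\Subset K_{j+1}$ and the following property.
\begin{itemize}
\item[(P1)] Any two distinct points of $bK_j$ are the ends of a bridge over $K_j$ lying in $\mathring K_j'$.
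\end{itemize}
Choose open neighborhoods $B_j\subset X\setminus K_{j-1}$ of the points where $\sigma$ meets $bK_j$, so small that the following holds.
\begin{itemize}
\item[(P2)] Any two distinct points of $B_j\cap bK_j$ are the ends of a bridge over $K_j$ of length less than $\epsilon_j$ which leaves $K_{j+1}$ and meets $bK_{j+1}$ only in $B_{j+1}$.
\end{itemize}
Such a bridge follows $\sigma$ until just past $bK_{j+1}$ and returns along a parallel curve.

A \emph{$j$-exit} is a path from $\mathring K_j$ to $X\setminus K_j$ which meets $bK_j$ only in $B_j$. For $f\in\Scal$, let $G_j(f)$ be the set of points of $B_j\cap\mathring K_j$ at which there starts an $f$-path that is a $j$-exit of length less than $\epsilon_j$. This set is open by Lemma \ref{lem:stable}. By the maximum principle, the fibre through a point of $bK_j$ leaves $K_j$ arbitrarily near that point. This gives:
\begin{itemize}
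\item[(P3)] An $f$-path which is a $j$-exit meets $G_j(f)$ before it first reaches $bK_j$.
\end{itemize}

The following claim is the inductive step of the construction.

\begin{claim}\label{cl:step}
Let $j\ge1$ and $f\in\Scal$, and let $D\subset\mathring K_j$ and $E\subset G_j(f)$ be compact. Then $f$ can be approximated uniformly on $D$ by maps $g\in\Scal$ with the following properties.
\begin{itemize}
\item[\rm (A)] $j\overline\B_q\subset g(K_j)$.
\item[\rm (B)] Any two points of $D$ in the same fibre of $g$ are joined by a $g$-path in $\mathring K_{j+1}$.
\item[\rm (C)] At every $x\in D\cup E$ there starts a $g$-path which is a $(j+1)$-exit. If $x\in E$, it can be chosen of length less than $2\ell_j(g(x))+9\epsilon_j$.
\item[\rm (D)] Every $g$-path from $D$ to $bK_j'$ has length greater than $\ell_j(c)$, where $c$ is its value.
\end{itemize}
\end{claim}

Let us first deduce the theorem. Put $D_1=K_0$ and $E_1=\varnothing$. Given $f_{j-1}\in\Scal$ and compact sets $D_j\subset\mathring K_j$ and $E_j\subset G_j(f_{j-1})$, let $f_j$ be a map provided by the claim. By (P3), Lemma \ref{lem:stable}, and compactness, there is a compact set $E_{j+1}\subset G_{j+1}(f_j)$ such that $\phi=f_j$ satisfies the following conditions.
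\begin{itemize}
\item[(1$_j$)] $j\overline\B_q\subset\phi(\mathring K_{j+1})$.
\item[(2$_j$)] Any two points of $D_j$ in the same fibre of $\phi$ are joined by a $\phi$-path in $\mathring K_{j+1}$.
\item[(3$_j$)] Every $x\in D_j\cup E_j$ is joined to $\mathring E_{j+1}$ by a $\phi$-path in $\mathring K_{j+1}$, of length less than $2\ell_j(\phi(x))+9\epsilon_j$ if $x\in E_j$.
\item[(4$_j$)] Every $\phi$-path with value $c$ from $D_j$ to $bK_j'$ has length greater than $\ell_j(c)$.
\end{itemize}
If holomorphic maps $\phi_\nu$ converge to $f_j$ locally uniformly on $\mathring K_{j+1}$, then they satisfy these conditions for large $\nu$. For the first three, apply Lemma \ref{lem:stable} to a convergent sequence of putative counterexamples. For the last, use the Arzel\`a--Ascoli theorem in $K_j'$. Hence there are $\vartheta_j>0$ and a compact set $D_{j+1}$, with $K_j'\Subset D_{j+1}\subset\mathring K_{j+1}$, such that every holomorphic map $\phi\colon X\to\C^q$ with $|\phi-f_j|\le\vartheta_j$ on $D_{j+1}$ is submersive on $K_j$ and satisfies (1$_j$)--(4$_j$).

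We run this recursion with $|f_j-f_{j-1}|<2^{-j}\min\{\vartheta_0,\dots,\vartheta_{j-1}\}$ on $D_j$. The limit $f=\lim f_j$ then belongs to $\Scal$, is $\vartheta_0$-close to $f_0$ on $K_0$, and satisfies (1$_j$)--(4$_j$) for all $j$. By (1$_j$) and (2$_j$), its fibres are nonempty and connected.

Let $c\notin A$, and consider a divergent path in $f^{-1}(c)$. For large $j$, its part between the first visits to $bK_{j-1}'\subset D_j$ and to $bK_j'$ has length greater than $\ell_j(c)$, by (4$_j$). The total length is infinite by \eqref{eq:series}, so $f^{-1}(c)$ is complete.

Let $c\in A$, and choose $k$ and a point $x_k\in D_k\cap f^{-1}(c)$. Conditions (3$_j$) successively give points $x_j\in E_j$, $j>k$, and $f$-paths from $x_j$ to $x_{j+1}$, $j\ge k$. For $j>k$ these paths have length less than $2\ell_j(c)+9\epsilon_j$. By \eqref{eq:series}, $(x_j)$ is a Cauchy sequence for the intrinsic distance of $f^{-1}(c)$. It diverges because $E_j\cap K_{j-1}=\varnothing$, so $f^{-1}(c)$ is incomplete. This proves the theorem, given Claim \ref{cl:step}.

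\medskip
For the rest of the section fix $j$ and $f\in\Scal$, and write $K$, $K'$, $\ell$, $\epsilon$ for $K_j$, $K_j'$, $\ell_j$, $\epsilon_j$. Regard $X$ as a closed submanifold of $\C^N$ with $K=X\cap\overline\B_N$. Distances are Euclidean unless stated otherwise. For $Y\subset X$, let $Y(\eta)$ be the open $\eta$-neighborhood of $Y$ in $X$. Put $K^r=X\cap r\overline\B_N$. Call $p\in bK$ a \emph{transverse point} if the fibre of $f$ through $p$ is transverse to $bK$ at $p$.

The analytic part of the construction is contained in the next claim, which we prove last. It is essential that $\kappa$ and $\delta$ are chosen before the bridges.

\begin{claim}\label{cl:tubes}
Let $\Pi\subset bK$ be a compact set of transverse points. There is $\kappa>0$ such that for every small enough $\delta>0$ there is $r\in(1-\delta,1)$ with the following property.

Let $\Gamma_1,\dots,\Gamma_m$ $(m\ge1)$ be disjoint bridges over $K$. Assume that their $2m$ endpoints $p_i^0,p_i^1$ lie in $\Pi$, have mutual distances greater than $\kappa\delta$, and satisfy $f(p_i^0)=f(p_i^1)=:a_i$. Let $R>0$, and let $\eta>0$ be such that the sets $\Gamma_i(\eta)$ are disjoint. Then there is a sequence $g_\nu\in\Scal$ satisfying the following conditions.
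\begin{itemize}
\item[\rm (a)] $g_\nu\to f$ uniformly on a neighborhood of $K^r$.
\item[\rm (b)] $R\overline\B_q\subset g_\nu(K)$.
\item[\rm (c)] If $|c-a_i|\le\delta$, then $K\cup\Gamma_i(\eta)$ contains a $g_\nu$-path with value $c$ and length less than $\length(\Gamma_i)+\kappa\delta$ which passes at distance less than $\eta$ from every point of $\Gamma_i$. Its endpoints lie in $K^r$, within $\kappa\delta$ of $p_i^0$ and $p_i^1$, respectively.
\item[\rm (d)] A $g_\nu$-path which starts in $K^r$, has length at most $R$, and has value $c\in R\overline\B_q$ stays in $K(\eta)\cup\bigcup_i\Gamma_i(\eta)$. If it meets $\Gamma_i(\eta)\setminus K(\eta)$, then $|c-a_i|<4\delta$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:step}]
We may assume that $D\ne\varnothing$.

\step{Step 1: Reaching the boundary.}
Every $x\in\mathring K$ is joined to some transverse point $p$ by an $f$-path in $\mathring K\cup\{p\}$. Indeed, the fibres have no compact components, so some $f$-path from $x$ reaches $bK$, for the first time at $y$, say. Work in a holomorphic chart of the fibre at $y$. Take a point $y'$ of the path just before $y$, and the largest open ball centered at $y'$ on which $|z|<1$. The boundary of this ball meets $bK$ at some point $p$, which is transverse by Hopf's lemma for the subharmonic function $|z|^2$. Follow the path to $y'$ and then the radius to $p$. If $x\in E\subset G_j(f)$, we can obtain in this way $p\in B_j$ and length less than $\epsilon$.

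Near a transverse point $p$ there are smooth coordinates $(f,|z|^2,\xi)$, where $\xi$ has values in $\R^{2(n-q)-1}$ and $\xi(p)=0$. A \emph{box} at $p$ is a set
\[
 V=\big\{|f-f(p)|<\rho,\ \big||z|^2-1\big|<\rho,\ |\xi|<\rho\big\}
\]
which is relatively compact in the chart. Replacing $\rho$ by $\rho/2$ defines $\frac12V$. We use only boxes so small that $\overline V\cap bK$ consists of transverse points and all coordinate segments in $V$ have length less than $\epsilon$.

Consider the compact sets
\[
 P_1=\{(x,y)\in D^2:f(x)=f(y)\},\quad P_2=\{(x,x):x\in D\},\quad P_3=\{(x,x):x\in E\}.
\]
By Lemma \ref{lem:stable} and compactness, there are a compact set $D'\subset\mathring K$ containing $D\cup E$ and finite families $\Vcal_1,\Vcal_2,\Vcal_3$ of pairs of boxes $V=(V^0,V^1)$ with the following properties. Each pair satisfies $f(V^0)=f(V^1)$, the boxes in $\Vcal_3$ lie in $B_j$, and:
\begin{itemize}
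\item[$(*)$] For every $(x^0,x^1)\in P_e$ there is $V\in\Vcal_e$ such that $x^k$ is joined to $\frac12V^k$ by an $f$-path in $D'$, for $k=0,1$. These paths have length less than $\epsilon$ if $e=3$.
\end{itemize}
Let $\Pi$ be the intersection of $bK$ with the union of the closures of all these boxes, and let $\kappa$ be given by Claim \ref{cl:tubes}.

\step{Step 2: The endpoints.}
Let $\delta>0$ be small. Every point of $\C^q$ is within $\delta/2$ of the lattice $\frac{\delta}{2q}\mathbb Z^{2q}$. Our indices $i$ are the triples $(e,V,a)$, where $V\in\Vcal_e$ and $a=a_i$ is a lattice point within $\delta$ of $f(\frac12V^0)$. We call $e$ the \emph{type} of $i$. For each $i$ and $k=0,1$ we choose a point
\begin{equation}\label{eq:choice}
 p_i^k\in\{z\in V^k\cap bK: f(z)=a_i,\ |\xi(z)|\le\rho/2\}
\end{equation}
so that all these points have mutual distances greater than $\kappa\delta$.

This can be done one point at a time. Since $q<n$, the set in \eqref{eq:choice} is connected and its diameter has a positive lower bound independent of $\delta$. Since $f|_K$ is Lipschitz, a previously chosen point $p_{i'}^{k'}$ can be within $\kappa\delta$ of this set only if $|a_i-a_{i'}|=O(\delta)$. The number of such points is bounded independently of $\delta$. Hence, for small $\delta$, the closed balls of radius $\kappa\delta$ around them do not cover the set.

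Fix $\delta$ so small that, in addition, Claim \ref{cl:tubes} applies, $D'\subset K^{1-\delta}$, $\kappa\delta<\epsilon$, all points of $X$ within $\kappa\delta$ of $p_i^k$ lie in the corresponding box $V^k$, and
\begin{equation}\label{eq:osc}
 |\ell(c)-\ell(c')|<\epsilon\quad\text{whenever }|c-c'|\le4\delta.
\end{equation}

\step{Step 3: The bridges.}
We join $p_i^0$ to $p_i^1$ by pairwise disjoint bridges $\Gamma_i$ as follows. For type $1$, use (P1) to get $\Gamma_i\subset\mathring K'$. For types $2$ and $3$, we require that $\Gamma_i$ leave $K_{j+1}$ and meet $bK_{j+1}$ only in $B_{j+1}$. For type $3$ we use (P2). For type $2$ we concatenate bridges from (P1) and (P2) and push the junctions off $K$.

For types $2$ and $3$ we also insert a detour in $\mathring K'\setminus K$ near each end, so that both subarcs from an endpoint to the first point in $bK'$ have length greater than $\ell(a_i)+\epsilon$. This can be done with
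\begin{equation}\label{eq:type3}
 \length(\Gamma_i)<2\ell(a_i)+4\epsilon\quad\text{for $i$ of type $3$}.
\end{equation}

Choose $\eta>0$ so small that the sets $\Gamma_i(\eta)$ are disjoint, and that $K(\eta)$ and the sets $\Gamma_i(\eta)$ of type $1$ lie in $\mathring K'$. For $i$ of type $2$ or $3$ we also require $\Gamma_i(\eta)\cap bK_{j+1}\subset B_{j+1}$, $\Gamma_i\not\subset K_{j+1}(\eta)$, and the following.
\begin{itemize}
\item[$(**)$] Every path in $K(\eta)\cup\bigcup_l\Gamma_l(\eta)$ from $K$ to $\Gamma_i(\eta)\cap bK'$ has length greater than $\ell(a_i)+\epsilon$.
\end{itemize}
If $(**)$ failed for arbitrarily small $\eta$, we would obtain a limit path in $K\cup\bigcup_l\Gamma_l$ from $K$ to $\Gamma_i\cap bK'$ of length at most $\ell(a_i)+\epsilon$. That is impossible, since it would cover one of the two subarcs above.

Choose $R>\max\{j,\max\ell\}$ such that $\ell$ is supported in $R\B_q$, and let $g_\nu$ be given by Claim \ref{cl:tubes}. By (a), $g_\nu\to f$ on $D$. We show that $g=g_\nu$ satisfies (A)--(D) for large $\nu$.

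\step{Step 4: Verification.}
Property (A) follows from (b). Suppose that a $g_\nu$-path with value $c$ from $D$ to $bK'$ has length at most $\ell(c)$. Then $\ell(c)>0$, so $|c|\le R$ and (d) applies. The path ends in $\Gamma_i(\eta)\setminus K(\eta)$ for some $i$ of type $2$ or $3$, and $|c-a_i|<4\delta$. By $(**)$ and \eqref{eq:osc} its length exceeds $\ell(c)$, a contradiction. This proves (D).

Suppose that (B), or one of the two assertions in (C), fails for infinitely many $\nu$. Let $(x_\nu^0,x_\nu^1)$ be the offending pair of points, with $x_\nu^0=x_\nu^1$ in the case of (C), and let $c_\nu$ be their common value under $g_\nu$. Along a subsequence the pairs converge to a pair $(x^0,x^1)$ in the corresponding set $P_e$, and $c_\nu\to c=f(x^k)$. Take $V\in\Vcal_e$ as in $(*)$, and an index $i=(e,V,a)$ with $|c-a|\le\delta/2$. For large $\nu$, (c) gives a $g_\nu$-path $\gamma_\nu$ with value $c_\nu$ along $\Gamma_i$. We may assume that its endpoints $v_\nu^k$ converge to points $v^k\in K^r\cap V^k\cap f^{-1}(c)$.

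The set $K^r\cap V^k\cap f^{-1}(c)$ is convex in the coordinates of the box. So by $(*)$ there is an $f$-path in $K^r$ from $x^k$ to $v^k$, of length less than $2\epsilon$ if $e=3$. By (a) and Lemma \ref{lem:stable}, for large $\nu$ there is a $g_\nu$-path in $\mathring K$ from $x_\nu^k$ to $v_\nu^k$ with the same length bound.

If $e=1$, these two paths and $\gamma_\nu$ join $x_\nu^0$ to $x_\nu^1$ in $\mathring K'$. If $e=2$ or $e=3$, the path from $x_\nu^0$ to $v_\nu^0$ followed by a suitable initial part of $\gamma_\nu$ is a $(j+1)$-exit. For $e=3$, by \eqref{eq:type3} and \eqref{eq:osc}, its length is less than
\[
 2\epsilon+2\ell(a_i)+4\epsilon+\kappa\delta<2\ell(c_\nu)+9\epsilon.
\]
In each case this contradicts the choice of $(x_\nu^0,x_\nu^1)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:tubes}]
We first build a smooth model of $g_\nu$ on a real hypersurface around each bridge, and then approximate it.

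\step{Step 1: Caps.}
For $p\in bK$ put $h_p(z)=\langle z,p\rangle-1$, so that
\begin{equation}\label{eq:pyth}
 |z|^2=1+2\re h_p(z)+|z-p|^2.
\end{equation}
The point $p$ is transverse exactly when $(f,h_p)\colon X\to\C^{q+1}$ is submersive at $p$. By compactness of $\Pi$ there are a ball around $0\in\C^q\times\C$, a number $M\ge1$, and holomorphic maps $\Xi_p$ $(p\in\Pi)$ from this ball to $X$ such that
\[
 \Xi_p(0,0)=p,\qquad (f,h_p)(\Xi_p(w,\zeta))=(f(p)+w,\zeta),
\]
and $\|d\Xi_p\|\le M$ both for $\ggot$ and for the Euclidean metric. Put
\[
 \kappa=10M,\qquad \tau=M^2\delta^2,\qquad r=\sqrt{1-15\tau},
\]
and define the \emph{cap} $\Delta_p=\{z\in K:\re h_p(z)\ge-10\tau\}$. By \eqref{eq:pyth} we have $|z-p|<5M\delta$ on $\Delta_p$. Take $\delta$ so small that $18\tau\le\delta$, that $10M^2\tau<1$, and that for all $p\in\Pi$ the map $\Xi_p$ is defined for $|w|,|\zeta|\le2\delta$ and $(f,h_p)$ is submersive on $\Delta_p$. Then $r>1-\delta$. For $|w|\le\delta$ and $-10\tau\le t\le0$, \eqref{eq:pyth} gives
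\begin{equation}\label{eq:inside}
 |\Xi_p(w,t)|^2\le1+2t+M^2(|w|^2+t^2)\le1+2t+2\tau.
\end{equation}
In particular, $\Xi_p(0,t)\in\mathring K$ for $-10\tau\le t<0$.

Now let $\Gamma_i$, $R$, and $\eta$ be given. The caps at the $2m$ endpoints are disjoint. Modify $\Gamma_i$ very near each endpoint $p$ so that it leaves $p$ along $t\mapsto\Xi_p(0,t)$, $t\ge0$, and then apply Lemma \ref{lem:arcs}. We obtain disjoint bridges $\Gamma_i'$, at Hausdorff distance less than $\eta/2$ from $\Gamma_i$ and of length less than $\length(\Gamma_i)+\delta$, such that
\[
 \Sigma=K\cup\bigcup_i\Gamma_i'
\]
is $\Ocal(X)$-convex. Extend $\Gamma_i'$ to an arc $\gamma_i\colon[-10\tau,1+10\tau]\to X$ such that $\gamma_i([0,1])=\Gamma_i'$, $\gamma_i(t)=\Xi_{p_i^0}(0,t)$ near $[-10\tau,0]$, and $\gamma_i(t)=\Xi_{p_i^1}(0,1-t)$ near $[1,1+10\tau]$. Note that $f(\gamma_i(t))=a_i$ for $t\notin(0,1)$.

\step{Step 2: A holomorphic parameter along each bridge.}
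Define
\[
 \omega(\zeta)=\tau^{-1}\max\{-\re\zeta,\ \re\zeta-1\},\qquad\zeta\in\C.
\]
The set $L_i=\Delta_{p_i^0}\cup\Gamma_i'\cup\Delta_{p_i^1}$ is $\Ocal(X)$-convex by (T4) and (T3). Consider a smooth function which equals $h_{p_i^0}$ near the first cap, $1-h_{p_i^1}$ near the second, and $t$ at $\gamma_i(t)$. By (T6) we can approximate it by $u_i\in\Ocal(X)$, with error less than $\tau/4$ on $L_i$, so that the following hold.
\begin{itemize}
\item[(U1)] $\zeta_i=u_i\circ\gamma_i$ satisfies $|\zeta_i'-1|<1/2$. So its image is a graph over a real interval.
\item[(U2)] $(f,u_i)$ is submersive at every point of $L_i$.
\item[(U3)] There is a smooth map $\Theta_i(w,t)$ into the interiors of the two caps, defined for $|w|\le\delta$ and real $t$ with $3/2\le\omega(t)\le9$, such that
\[
 (f,u_i)(\Theta_i(w,t))=(a_i+w,\zeta_i(t)),\qquad\Theta_i(0,t)=\gamma_i(t),\qquad\|d\Theta_i\|\le2M,
\]
and $|\Theta_i(w,t)|<r$ when $\omega(t)=9$.
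\end{itemize}
A close approximation gives (U1), and (U2) on the caps. To get (U2) on $\Gamma_i'$, add to $u_i$ a small generic linear function on $\C^N$. Indeed, the linear functions for which submersivity fails at a given point form an affine subspace of complex codimension $n-q\ge1$, and the union of these subspaces along an arc has measure zero.

For (U3), consider the end $p=p_i^0$; the other end is symmetric. By \eqref{eq:inside}, $\Xi_p$ sends a neighborhood of $\delta\overline\B_q\times[-9\tau,-3\tau/2]$ into $\mathring\Delta_p$, and $|\Xi_p(w,-9\tau)|<r$ for $|w|\le\delta$. On this neighborhood the holomorphic map $\iota(w,\zeta)=(w,u_i(\Xi_p(w,\zeta)))$ is close to the identity. Put $\Theta_i(w,t)=\Xi_p(\iota^{-1}(w,\zeta_i(t)))$; this map is $\mathcal C^1$-close to $\Xi_p(w,t)$.

Choose relatively compact open sets $U_i\subset X$ with disjoint closures, such that $U_i\cap\Sigma$ is the relative interior of $L_i$ in $\Sigma$ and $\overline U_i\cap\Sigma\subset L_i$. Then $bU_i\cap\Sigma$ lies in the bases $\{\re h_p=-10\tau\}$ of the two caps, where $\omega\circ u_i>9$. On $\Gamma_i'$ we have $\omega\circ u_i<1/4$. Hence $\Sigma$ has a Stein open neighborhood $\Omega$ such that $\omega\circ u_i>7$ on $\Omega\cap bU_i$, the map $(f,u_i)$ is submersive on $\Omega\cap U_i$, and
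\begin{equation}\label{eq:Omega}
 \Omega\subset K(\eta)\cup\bigcup_i\{z\in U_i\cap\Gamma_i(\eta):\omega(u_i(z))<1/2\}.
\end{equation}
The function
\[
 \omega_i=\min\{7,\omega\circ u_i\}\ \text{ on }\Omega\cap U_i,\qquad\omega_i=7\ \text{ on }\Omega\setminus U_i
\]
is continuous on $\Omega$. By \eqref{eq:pyth} we have $\re h_p\le-15\tau/2$ on $K^r$, so $\omega_i=7$ on $K^r$. Finally, fix compact $\Ocal(X)$-convex sets $Q$ and $Q'$ with $\Sigma\Subset Q\Subset Q'\subset\Omega$.

\step{Step 3: The model.}
The set
\[
 H_i=\{z\in\Omega\cap U_i:u_i(z)\in\zeta_i((-10\tau,1+10\tau))\}
\]
is a smooth real hypersurface. Put $t_i=\zeta_i^{-1}\circ u_i$ on $H_i$. Then $(f,t_i)\colon H_i\to\C^q\times\R$ is a submersion.

Let $\lambda\in(0,1)$ be small. Take a smooth function $\mu\colon\R\to[\lambda,1]$ which equals $\lambda$ where $\omega\le2$, equals $1$ where $\omega\ge3$, and is monotone on the two remaining intervals. Define a submersion $F_i\colon H_i\to\C^q$ by
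\begin{equation}\label{eq:model}
 F_i=a_i+\frac{f-f\circ\gamma_i\circ t_i}{\mu\circ t_i}.
\end{equation}
Since $|\zeta_i(t)-t|<\tau/4$, we have $F_i=f$ on $H_i\cap\{\omega_i\ge4\}$. On the intersection of $H_i$ with the slab $W_i=\{1/2\le\omega_i\le1\}$ we have
\begin{equation}\label{eq:slab}
 F_i=a_i+(f-a_i)/\lambda.
\end{equation}
We extend $F_i$ to $W_i$ by this formula.

For $|w|\le\delta$, the map $t\mapsto\Theta_i(\mu(t)w,t)$ defines two $F_i$-paths in $H_i$ with value $a_i+w$, one in each cap. Each has length at most $2M(\delta+9\tau)\le3M\delta$. As $\lambda\to0$, their endpoints with $\omega(t)=3/2$ tend to $\gamma_i(-3\tau/2)$ and $\gamma_i(1+3\tau/2)$, uniformly in $w$. The submersion $f-f\circ\gamma_i\circ t_i$ on $H_i$ does not depend on $\lambda$, vanishes along $\gamma_i$, and equals $\lambda w$ at these two endpoints. By Lemma \ref{lem:stable}, for small $\lambda$ the endpoints are joined in its fibre by a path which is close to $\gamma_i|_{[-3\tau/2,1+3\tau/2]}$ and has almost the same length. On this path $\mu\circ t_i=\lambda$, so $F_i=a_i+w$.

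The three pieces form an $F_i$-path with value $a_i+w$, which we call a \emph{model path}. For small $\lambda$ it lies in $\mathring K\cup\Gamma_i(\eta)$ and in the relatively open subset
\[
 H_i'=\{z\in H_i\cap\mathring Q:|F_i(z)-a_i|<2\delta\}
\]
of $H_i$, and it passes at distance less than $\eta$ from every point of $\Gamma_i$. Its ends lie in the two caps and have norm less than $r$. Its length is less than
\[
 \length(\Gamma_i')+3M\tau+\delta+6M\delta<\length(\Gamma_i)+\kappa\delta.
\]

The restriction of $f$ to the real hypersurface $Z=\{z\in\mathring K:\omega_1(z)=3/4\}$ is a submersion, and it takes the value $a_1$ at a point of $\gamma_1$. By \eqref{eq:slab}, we can therefore fix $\lambda$ so small that also
\begin{equation}\label{eq:onto}
 R\overline\B_q\subset F_1(Z).
\end{equation}

\step{Step 4: Tubes and fins.}
Define the compact \emph{tubes}
\[
 T_i=\{z\in Q\cap H_i:\omega_i(z)\le5,\ |F_i(z)-a_i|\le2\delta\}.
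\]
By \eqref{eq:slab}, the open set $N_i=\{z\in\mathring Q':|f(z)-a_i|<3\lambda\delta\}$ contains $T_i\cap W_i$. Choose $d>0$ such that the $\ggot$-distance from $T_i\cap W_i$ to $X\setminus N_i$ exceeds $2d$ for all $i$. Choose an integer $k>R/d$ and numbers
\[
 3/4=s_1<s_1'<s_2<s_2'<\dots<s_k<s_k'<1.
\]
The sets $Q'\cap\{\omega_i=s_l\}$ are the \emph{fins}. Let $S$ be the union of all tubes, all fins, and the set
\[
 S_0=\{z\in Q':\omega_i(z)\ge5\text{ for all }i\}.
\]
The compact set $S$ contains $Z$, every $H_i'$, and a neighborhood of $K^r$. Since $S\cap\{\omega_i=s_l'\}\subset T_i\cap W_i$, there is an open set $O$ with $S\subset O\subset\Omega$ and
\begin{equation}\label{eq:tight}
 \operatorname{dist}_\ggot(z,T_i\cap W_i)<d\quad\text{for all }z\in O\text{ with }\omega_i(z)\in\{s_1',\dots,s_k'\}.
\end{equation}

We claim that $S$ is $\Ocal(X)$-convex. We have $\widehat S\subset Q'$. Put $S_i=S\cap\{\omega_i\le5\}$ for $1\le i\le m$. The boundary of $\widehat S\cap\{\omega_i\le5\}$ relative to $\widehat S$ lies in $Q'\cap\{\omega_i=5\}\subset S_i$. By (T5), $\widehat S\cap\{\omega_i\le5\}\subset\widehat S_i$. So it suffices to show that each $S_i$ is $\Ocal(X)$-convex.

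A nonempty slice $S_i\cap\{u_i=\zeta\}$ has one of the forms
\[
 Q'\cap U_i\cap\{u_i=\zeta\},\qquad
 Q\cap U_i\cap\{u_i=\zeta_i(t)\}\cap\{|f-f(\gamma_i(t))|\le2\delta\mu(t)\}.
\]
Without the intersection with $U_i$, these sets are $\Ocal(X)$-convex. They miss $bU_i$ because $\omega(\zeta)\le5$, so $U_i$ cuts out an open and closed subset. Hence every slice is $\Ocal(X)$-convex, by the Oka--Weil theorem.

Moreover, $u_i(S_i)$ lies in a compact set $Y\subset\C$ consisting of the arc $\zeta_i$ and finitely many vertical segments. By (U1), $Y$ has connected complement and empty interior. By Lavrentiev's theorem, every continuous function on $Y$ is a uniform limit of polynomials. Let $z\in\widehat S_i$. Then $u_i(z)\in Y$. Take a continuous function $\pi\colon Y\to[0,1]$ which equals $1$ exactly at $u_i(z)$. For all $h\in\Ocal(X)$ and $\nu\ge1$ we obtain
\[
 |h(z)|\le\max_{S_i}\,|h|\cdot(\pi\circ u_i)^\nu.
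\]
Letting $\nu\to\infty$ shows that $z$ lies in the hull of the slice over $u_i(z)$, and hence in $S_i$. Thus $S$ is $\Ocal(X)$-convex.

\step{Step 5: Approximation.}
By \eqref{eq:model} we have $F_i=\alpha_i(u_i)f+\beta_i(u_i)$ on $H_i$, where
\[
 \alpha_i(\zeta_i(t))=1/\mu(t),\qquad\beta_i(\zeta_i(t))=a_i-f(\gamma_i(t))/\mu(t).
\]
The conditions $\omega(\zeta)\in[1/2,1]\cup[4,6]$ and $|\operatorname{Im}\zeta|\le1+\sup_{U_i}|u_i|$ define four disjoint rectangles. Their union with the arc $\zeta_i$ has connected complement. The maps $\alpha_i$ and $\beta_i$ are constant near the part of the arc in each rectangle, and we extend them by these constants. By (T6) there are polynomial maps $\alpha_{i,\nu}\to\alpha_i$ and $\beta_{i,\nu}\to\beta_i$, with convergence uniform on the rectangles and in $\mathcal C^1$ on the arc.

Cover $\Omega$ by the open sets
\[
 \Omega'=\{\omega_i>4\text{ for all }i\},\qquad\Omega''=\bigcup_i\{\omega_i<6\},
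\]
where the union is disjoint. Define $\phi_\nu\in\Ocal(\Omega'')^q$ by $\phi_\nu=\alpha_{i,\nu}(u_i)f+\beta_{i,\nu}(u_i)$ on $\{\omega_i<6\}$. Then $\phi_\nu\to f$ on $\Omega'\cap\Omega''$. Since $\Omega$ is Stein, the difference map $\Ocal(\Omega')\oplus\Ocal(\Omega'')\to\Ocal(\Omega'\cap\Omega'')$ is surjective, and it is open by the open mapping theorem. Splitting $\phi_\nu-f$ accordingly, we obtain $\psi_\nu\in\Ocal(\Omega)^q$ with
\[
 \psi_\nu-f\to0\ \text{ on }\Omega',\qquad\psi_\nu-\phi_\nu\to0\ \text{ on }\Omega'',
\]
locally uniformly. In particular, $\psi_\nu|_{H_i}\to F_i$ in $\mathcal C^1$ on compact sets, and $\psi_\nu\to F_i$ locally uniformly on $\{1/2<\omega_i<1\}$.

We have $d\psi_\nu\to df$ on $S_0$ and $d\psi_\nu\to df/\lambda$ on the fins. On $T_i$, the restriction of $d\psi_\nu$ to $\ker du_i$ converges uniformly to that of $df/(\mu\circ t_i)$, and $df$ has rank $q$ on $\ker du_i$. Hence, for large $\nu$, the form $(1-s)\,df+s\,d\psi_\nu$ has rank $q$ on $S$ for all $s\in[0,1]$. Apply Lemma \ref{lem:shield} to $\psi_\nu$, $S$, $O$, and $R$. We get $g_\nu\in\Scal$ such that $g_\nu-\psi_\nu\to0$ uniformly with first derivatives on $S$.

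\step{Step 6: Verification.}
We check (a)--(d) after discarding finitely many $\nu$. Condition (a) holds because $K^r\Subset S_0$. The restrictions of $g_\nu$ to $Z$ and to $H_i'$ converge in $\mathcal C^1$ on compact sets to the submersions $F_1|_Z$ and $F_i|_{H_i'}$. So Lemma \ref{lem:stable} gives (b) from \eqref{eq:onto}, and (c) from the model paths. The threshold for $\nu$ is uniform in $c$, because $c$ ranges over compact sets and the lemma allows varying values $c_\nu$.

Consider a path as in (d). By Lemma \ref{lem:shield} it stays in $O\subset\Omega$, so the first assertion follows from \eqref{eq:Omega}. Suppose that it meets $\Gamma_i(\eta)\setminus K(\eta)$ and that $|c-a_i|\ge4\delta$. By \eqref{eq:Omega}, the function $\omega_i$ passes along the path from $7$ to a value below $1/2$. For $l=1,\dots,k$ let $z_l'$ and $z_l$ be the first points of the path at which $\omega_i$ equals $s_l'$ and $s_l$, respectively.

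For large $\nu$ we have $|g_\nu-F_i|<\delta$ on the fins in $W_i$. If $z_l$ were in $N_i$, it would lie on such a fin, and \eqref{eq:slab} would give $|c-a_i|<4\delta$. Thus $z_l\notin N_i$. By \eqref{eq:tight} and the choice of $d$, the subpath from $z_l'$ to $z_l$ has length greater than $d$. These $k$ subpaths do not overlap, so the total length exceeds $kd>R$. This contradiction proves (d).
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:growth}}\label{sec:growth}

The argument is in the spirit of Gaffney's Stokes theorem \cite{Ga} and of the volume tests for stochastic completeness \cite{Gr}. Those tests concern intrinsic balls, whereas our hypothesis is extrinsic.

We begin with (i). Let $k=\dim_\C V$ and $\rho=1-|z|^2$. Since $V$ is minimal, $\Delta\rho=-4k$ on $V$. Fix a smooth function $\varphi\ge0$ on $V$ with compact connected support and $\int_V\varphi=1$. Fix $\tau>0$ with $\beta:=\alpha(1+\tau)<1$. For a small regular value $\epsilon>0$ of $\rho|_V$, let $D$ be the component of $V\cap\{\rho>\epsilon\}$ containing the support of $\varphi$. It is relatively compact and smoothly bounded. Solve
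\[
 -\Delta v=\varphi\ \text{ in }D,\qquad v=0\ \text{ on }bD.
\]
The constants $C_0,C_1,C_2$ below do not depend on $\epsilon$. By the maximum principle, $0<v\le C_0\rho$ in $D$, so $\Lambda:=1+\log(C_0/v)\ge1$.

For every regular value $t>0$ of $v$ we have $\int_{\{v=t\}}|\nabla v|=\int_{\{v>t\}}\varphi\le1$. The coarea formula gives
\begin{equation}\label{eq:energy}
 \int_D\frac{|\nabla v|^2}{v\Lambda^{1+\tau}}\le\int_0^{C_0}\frac{dt}{t\,(1+\log(C_0/t))^{1+\tau}}=\frac1\tau.
\end{equation}
Since $-\Delta(\rho^{1-\beta})\ge4k(1-\beta)\rho^{-\beta}$, Green's formula gives
\[
 4k(1-\beta)\int_Dv\rho^{-\beta}\le\int_D\varphi\,(\rho^{1-\beta}-\epsilon^{1-\beta})\le1.
\]
Where $\Lambda\le2\rho^{-\alpha}$ we have $v\Lambda^{1+\tau}\le2^{1+\tau}v\rho^{-\beta}$. Elsewhere,
\[
 v\Lambda^{1+\tau}=C_0e^{1-\Lambda}\Lambda^{1+\tau}\le C_1e^{-\Lambda/2}\le C_1\exp(-\rho^{-\alpha}).
\]
By the hypothesis, $\int_Dv\Lambda^{1+\tau}$ is therefore bounded independently of $\epsilon$. With \eqref{eq:energy} and the Cauchy--Schwarz inequality, this yields $\int_D|\nabla v|\le C_2$.

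Let $w$ be the intrinsic distance to $bD$. It is $1$-Lipschitz and vanishes on $bD$, so
\[
 \int_D\varphi w=\int_D\langle\nabla v,\nabla w\rangle\le C_2.
\]
Thus, for arbitrarily small $\epsilon$, some point with $\rho=\epsilon$ lies at intrinsic distance at most $C_2$ from the support of $\varphi$. By the Hopf--Rinow theorem, $V$ is incomplete. This proves (i).

For (ii), take $\alpha'\in(\alpha,1)$. The coarea formula and the Cauchy estimates give
\[
 \int_{\C^q}\Big(\int_{f^{-1}(c)}\exp(-\rho^{-\alpha'})\,d\mathrm{vol}\Big)\,dc
 \le\int_{\B_n}\|df\|^{2q}\exp(-\rho^{-\alpha'})<\infty.
\]
So, by Sard's theorem, almost every $c$ is a regular value for which the inner integral is finite. Part (i) applies to each component of such a fibre.

Finally, let $q=1$ and let $c$ be a regular value. The mean of the subharmonic function $\log|f-c|$ over $r\B_n$ is nondecreasing in $r$. Together with the growth assumption, this shows that its $L^1$ norm on $r\B_n$ is $O((1-r)^{-\alpha})$. Apply the Poincar\'e--Lelong formula with a cutoff function which equals $1$ on $r\B_n$, is supported in $\frac{1+r}2\B_n$, and has Laplacian $O((1-r)^{-2})$. We obtain
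\[
 \mathrm{vol}(f^{-1}(c)\cap r\B_n)=O((1-r)^{-2-\alpha}).
\]
Hence (i) applies to every component of $f^{-1}(c)$, and Theorem \ref{th:growth} is proved. \qed

\end{document}
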